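\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\Ds}{(-\Delta)^s}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Concentration for the fractional Schr\"odinger equation]
{Concentration points for the fractional Schr\"odinger equation: an elementary approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fall, Mahmoudi and Valdinoci showed that positive solutions of
$$\e^{2s}\Ds u+V(x)u=u^p$$
can concentrate only at critical points of $V$. We prove this by inserting three test functions in the equation. The proof uses no uniform bound on the solutions, no Liouville theorem, no decay estimate and no limit profile. We also give short proofs of their theorem on the concentration of ground states and, in dimension at least two, of their uniqueness theorem for radial minimizers.
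\end{abstract}

\maketitle

\section{Introduction}

This note is concerned with standing waves of the fractional Schr\"odinger equation
$$\mathrm{i}\e\,\partial_t\psi=\e^{2s}\Ds\psi+(V(x)-1)\psi-|\psi|^{p-1}\psi ,$$
where $0<s<1$, the parameter $\e>0$ is small, and $\Ds$ is the Fourier multiplier with symbol $|\xi|^{2s}$. The ansatz $\psi=e^{\mathrm{i}t/\e}u(x)$ with $u\ge0$ leads to
\begin{equation}\label{eq}
\e^{2s}\Ds u+V(x)u=u^p\qquad\text{in }\R^N.
\end{equation}
As in \cite{FMV}, we take
\begin{equation}\label{p}
N>2s,\qquad 1<p<\frac{N+2s}{N-2s},
\end{equation}
and, except in Theorem~\ref{T3}, we suppose that
\begin{equation}\label{V}
\|V\|_{C^2}<\infty,\qquad \bar V:=\inf_{\R^N}V>0.
\end{equation}
Integrals and function spaces are over $\R^N$ unless another set is named, and $\|\cdot\|_q$ is the norm of $L^q$. We put $\|u\|_{H^s}^2:=\int(1+|\xi|^{2s})|\widehat u|^2\,d\xi$. For real $u,\varphi\in H^s$ we write
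\begin{equation}\label{form}
\la u,\varphi\ra_s:=\int|\xi|^{2s}\,\widehat u\,\overline{\widehat\varphi}\,d\xi
=\iint\big(u(x)-u(y)\big)\big(\varphi(x)-\varphi(y)\big)K(x-y)\,dx\,dy,
\end{equation}
where $K(z)=c_{N,s}|z|^{-N-2s}$ with $c_{N,s}>0$ (see \cite[Proposition 3.4]{DPV}), and $[u]_s^2:=\la u,u\ra_s$. By a solution of \eqref{eq} we mean a nonnegative $u\in H^s$ with
\begin{equation}\label{weak}
\e^{2s}\la u,\varphi\ra_s+\int Vu\varphi=\int u^p\varphi\qquad\text{for all }\varphi\in H^s.
\end{equation}

Following \cite{FMV}, we say that solutions $u_\e$ \emph{weakly concentrate} at $x_0$ as $\e\to0$ if there are points $x_\e\to x_0$ such that
\begin{equation}\label{conc}
\begin{gathered}
\text{to each $\delta>0$ there correspond $\e_0,R>0$ for which}\\
\text{$u_\e\le\delta$ outside $B(x_\e,\e R)$ whenever $\e<\e_0$.}
\end{gathered}
\end{equation}
The concentration is \emph{strong} if one can take $x_\e=x_0$. Our main purpose is a simple proof of the next result. For strong concentration it is \cite[Theorem 1.1]{FMV}, the fractional counterpart of a theorem of Wang \cite{W}.

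\begin{Theorem}\label{T1}
If positive solutions $u_\e\in H^s$ of \eqref{eq} concentrate at $x_0$, strongly or weakly, then $\nabla V(x_0)=0$.

More precisely, let $\e>0$ and let $u\not\equiv0$ be a solution of \eqref{eq} with $u^{p-1}\le\bar V/2$ outside a ball $B(y,r)$. Then
\begin{equation}\label{quant}
|\nabla V(y)|\le C\,(r+\e^s),
\end{equation}
where $C$ depends only on $N$, $s$, $\bar V$ and $\|V\|_{C^2}$.
\end{Theorem}

Like Wang and the authors of \cite{FMV}, we start from the identity $\int u_\e^2\,\nabla V=0$. In \cite{FMV} one passes to the limit in it by showing that the rescaled solutions converge to a nonzero profile. This takes a blow-up argument, a Liouville theorem, uniform $C^{2,\alpha}$ estimates and a barrier; a decay estimate for the gradient is used to justify the identity. Later studies of peak solutions, such as \cite{GLWY,DFGX}, use local Pohozaev identities for solutions that are close to a sum of ground states. Theorem~\ref{T1} makes no such assumption.

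Our observation is that the size and shape of $u_\e$ do not matter. The identity says that $\nabla V$ has mean zero for the probability measure $u_\e^2\,dx/\|u_\e\|_2^2$, so it is enough to see that this measure gathers at $x_0$. That follows from one cutoff, and the estimate is linear in $u_\e$. The tools are classical: Nirenberg's difference quotients, and the algebraic identity behind the nonlocal IMS localization formula of Lieb and Yau \cite{LY} (see also \cite{FLSe}). Apart from \eqref{form}, the only result quoted in the proof is the Sobolev embedding.

We next consider \emph{ground states}, that is, minimizers over $H^s\setminus\{0\}$ of
\begin{equation}\label{quot}
\frac{\e^{2s}[u]_s^2+\int Vu^2}{\|u\|_{p+1}^2}.
\end{equation}
A minimizer has constant sign, because \eqref{form} gives $[\,|u|\,]_s<[u]_s$ if $u$ changes sign. We always multiply it by the constant that makes it a nonnegative solution of \eqref{eq}. The following is \cite[Theorem 1.2]{FMV}.

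\begin{Theorem}\label{T2}
Let $x_0$ be the only global minimum point of $V$, and let $\liminf_{|x|\to\infty}V(x)>V(x_0)$. Then, for small $\e$, a ground state $u_\e$ has exactly one global maximum point $x_\e$. Moreover $x_\e\to x_0$ and \eqref{conc} holds.
\end{Theorem}

Here we follow the scheme of Ni and Takagi \cite{NT} and Wang \cite{W}, as does \cite{FMV}. By rescaling at a maximum point from the outset, we dispense with three ingredients of \cite{FMV}: the concentration-compactness lemma, the polynomial decay, and the uniqueness theorem of Frank, Lenzmann and Silvestre \cite{FLS}.

The last result concerns radial minimizers.

\begin{Theorem}\label{T3}
Let $N\ge2$ and let $V$ be continuous and radial, with $\bar V>0$. For small $\e$, the quotient \eqref{quot} has at most one minimizer among radial functions, up to constant multiples.
\end{Theorem}

This is \cite[Theorem 1.3]{FMV} for $N\geq 2$, where $V\in C^1$ is assumed. The statement there also allows $N=1$ with $s<1/2$. In that case an even function can split into two distant bumps, and we make no claim. We replace the coercivity estimates of \cite{FMV} by the familiar device of normalizing the difference of two solutions. Both proofs rely on the uniqueness and nondegeneracy theorems of \cite{FLS}.

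Section~\ref{S2} contains the whole proof of Theorem~\ref{T1}. Section~\ref{S3} prepares for Theorem~\ref{T2}, which is proved in Section~\ref{S4}. Theorem~\ref{T3} is proved in Section~\ref{S5}.

\section{Criticality of concentration points and proof of Theorem~\ref{T1}}\label{S2}

We first obtain the integral identity directly from the weak formulation.

\begin{Lemma}\label{L1}
Every solution $u$ of \eqref{eq} satisfies $\int u^2\,\nabla V=0$.
\end{Lemma}

\begin{proof}
In this proof $\e$ and $u$ are fixed, and constants may depend on them. For $h\in\R^N$ let $u_h:=u(\cdot+h)$, $V_h:=V(\cdot+h)$ and $w:=u_h-u$. Subtracting the equations for $u_h$ and $u$ and testing with $w$, we get
$$\e^{2s}[w]_s^2+\int Vw^2=\int(u_h^p-u^p)\,w-\int(V_h-V)\,u_h w
\le 2p\,\|u\|_{p+1}^{p-1}\|w\|_{p+1}^2+C|h|\,\|w\|_2 .$$
Here we used $|u_h^p-u^p|\le p\,(u_h^{p-1}+u^{p-1})|w|$ and H\"older's inequality. By \eqref{p}, the number $\sigma:=\frac N2-\frac N{p+1}$ lies in $(0,s)$, and $H^\sigma$ embeds in $L^{p+1}$. Hence
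$$\int(1+|\xi|^{2s})|\widehat w|^2\le C\int(1+|\xi|^{2\sigma})|\widehat w|^2+C|h|^2 .$$
For $M$ large, independently of $h$, the left side absorbs the frequencies $|\xi|>M$ on the right. For $|\xi|\le M$ we have $|\widehat w|=|e^{\mathrm{i}h\cdot\xi}-1|\,|\widehat u|\le M|h|\,|\widehat u|$. Thus $\|u_h-u\|_{H^s}\le C|h|$, and so $\partial_iu\in H^s$ for each $i$.

We may now take $\varphi=\partial_iu$ in \eqref{weak}. The term $\la u,\partial_iu\ra_s$ vanishes, since $\xi_i|\xi|^{2s}|\widehat u|^2$ is odd. As $u$ and $\partial_iu$ lie in $L^2\cap L^{p+1}$, the functions $u^{p+1}$ and $Vu^2$ lie in $W^{1,1}$, so their derivatives have integral zero. Therefore
$$0=\int u^p\,\partial_iu=\int Vu\,\partial_iu=-\frac12\int u^2\,\partial_iV.\qedhere$$
\end{proof}

The second lemma says that the region where $u$ is small carries a small fraction of its mass. We put $\kappa:=\int\min\{1,|z|^2\}K(z)\,dz<\infty$.

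\begin{Lemma}\label{L2}
Let $u$ solve \eqref{eq}, let $\eta:\R^N\to[0,1]$ be $1$-Lipschitz, and suppose that $u^{p-1}\le\bar V/2$ where $\eta>0$. Then
$$\|\eta u\|_2^2\le\frac{2\kappa}{\bar V}\,\e^{2s}\,\|u\|_2^2 .$$
\end{Lemma}

\begin{proof}
The function $\eta^2u$ is in $H^s$, since $\eta^2$ is bounded and Lipschitz. For real $a,b,\alpha,\beta$,
$$(a-b)(\alpha^2a-\beta^2b)=(\alpha a-\beta b)^2-ab\,(\alpha-\beta)^2\ge-\frac{a^2+b^2}2\,(\alpha-\beta)^2 .$$
Use this in \eqref{form} with $a=u(x)$, $b=u(y)$, $\alpha=\eta(x)$ and $\beta=\eta(y)$. Since $|\alpha-\beta|\le\min\{1,|x-y|\}$, we find $\la u,\eta^2u\ra_s\ge-\kappa\|u\|_2^2$. Then \eqref{weak} with $\varphi=\eta^2u$ gives
$$\frac{\bar V}2\int\eta^2u^2\le\int(V-u^{p-1})\,\eta^2u^2=-\e^{2s}\la u,\eta^2u\ra_s\le\kappa\,\e^{2s}\|u\|_2^2.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Let $\eta(x):=\min\{1,\operatorname{dist}(x,B(y,r))\}$. By \eqref{V},
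$$|\nabla V(x)-\nabla V(y)|\le C\min\{1,|x-y|\}\le C\,(r+\eta(x)).$$
Lemma~\ref{L1}, the Cauchy--Schwarz inequality and Lemma~\ref{L2} now yield
$$|\nabla V(y)|\,\|u\|_2^2=\Big|\int\big(\nabla V(y)-\nabla V\big)u^2\Big|
\le Cr\|u\|_2^2+C\|\eta u\|_2\|u\|_2\le C\,(r+\e^s)\,\|u\|_2^2 .$$
Dividing by $\|u\|_2^2$ gives \eqref{quant}.

If $u_\e$ concentrates at $x_0$, use \eqref{conc} with $\delta=(\bar V/2)^{1/(p-1)}$. Then \eqref{quant} gives $|\nabla V(x_\e)|\le C(\e R+\e^s)$ for $\e<\e_0$. Letting $\e\to0$, we obtain $\nabla V(x_0)=0$.
\end{proof}

\section{Ground states: preparation for the proof of Theorem~\ref{T2}}\label{S3}

For a function or a constant $W$ with $\inf W>0$, let
$$Q_W(v):=\frac{[v]_s^2+\int Wv^2}{\|v\|_{p+1}^2},\qquad \nu(W):=\inf_{v\in H^s\setminus\{0\}}Q_W(v)>0 .$$
We write $B_\rho:=B(0,\rho)$ and quote three standard facts, in which $\lambda>0$ is a constant.

\begin{itemize}
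\item[(A)] The kernel $G_\lambda$ of $(\Ds+\lambda)^{-1}$ is positive, radial, strictly decreasing and smooth away from $0$. It lies in $L^q$ if $0\le1-\frac1q<\frac{2s}N$. See \cite[Lemma C.1]{FLS}.

\item[(B)] A nonzero, nonnegative solution $U\in H^s$ of $\Ds U+\lambda U=U^p$ is smooth, positive and vanishes at infinity. It is radial and strictly decreasing about some point. See \cite[Proposition 3.1]{FLS}.

\item[(C)] Let $\Ds w=g$ with $w,g\in L^\infty$, and let $\rho,\beta>0$. If $\beta<2s$, then $\|w\|_{C^\beta(B_\rho)}\le C(\|w\|_\infty+\|g\|_\infty)$. If neither $\beta$ nor $\beta+2s$ is an integer, then
$$\|w\|_{C^{\beta+2s}(B_\rho)}\le C\big(\|w\|_\infty+\|w\|_{C^\beta(B_{5\rho})}+\|g\|_{C^\beta(B_{5\rho})}\big).$$
These are \cite[Proposition 2.3 and Corollary 2.4]{RS}, after scaling and mollification.
\end{itemize}

The uniqueness of the maximum point will rest on the next lemma. It is also proved, by means of the fractional heat semigroup, in \cite[Lemma 2.1]{DFGX}.

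\begin{Lemma}\label{L3}
If $U$ is as in {\rm(B)} and is centered at $0$, then $D^2U(0)$ is negative definite.
\end{Lemma}

\begin{proof}
Let $G:=G_\lambda$ and $f:=U^p$, so that $U=G*f$. As $G$ and $f$ are even,
$$2\big(U(0)-U(x)\big)=\int\big(G(y-x)-G(y)\big)\big(f(y-x)-f(y)\big)\,dy .$$
The integrand is nonnegative, because both functions are radially decreasing. Take $x=te$ with $|e|=1$, divide by $t^2$ and let $t\to0$. By Fatou's lemma,
$$-\partial_{ee}U(0)\ge\int G'(|y|)\,f'(|y|)\,\frac{(e\cdot y)^2}{|y|^2}\,dy .$$
The right side is positive, since $\{G'<0\}$ and $\{f'<0\}$ are open and dense in $(0,\infty)$.
\end{proof}

Now let $V$ and $u_\e$ be as in Theorem~\ref{T2}, so that $V(x_0)=\bar V$. For any $y\in\R^N$, the function $v:=u_\e(y+\e\,\cdot)$ minimizes $Q_W$ with $W:=V(y+\e\,\cdot)$. The value $\nu_\e:=\nu(W)$ does not depend on $y$, and
\begin{equation}\label{resc}
\Ds v+Wv=v^p,\qquad [v]_s^2+\int Wv^2=\|v\|_{p+1}^{p+1},\qquad \|v\|_{p+1}^{p-1}=\nu_\e .
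\end{equation}

\begin{Lemma}\label{L4}
We have $\nu_\e\to\nu(\bar V)$ as $\e\to0$. The functions $v$ are bounded in $H^s\cap L^\infty$ and have a common modulus of continuity on $\R^N$. Moreover $\|v\|_\infty^{p-1}\ge\bar V$.
\end{Lemma}

\begin{proof}
For every $\varphi\in H^s\setminus\{0\}$ we have $\nu(\bar V)\le\nu_\e\le Q_{V(x_0+\e\,\cdot)}(\varphi)$, and the last term tends to $Q_{\bar V}(\varphi)$. This gives the first claim, and then \eqref{resc} bounds $v$ in $H^s$ and in $L^{p+1}$.

With $G:=G_{\bar V}$, the equation reads
\begin{equation}\label{conv}
v=G*\big(v^p-(W-\bar V)v\big),\qquad\text{so that}\qquad 0\le v\le G*v^p .
\end{equation}
By \eqref{p} we can fix $\tau$ with $\frac{p-1}{p+1}<\tau<\frac{2s}N$. For $r\ge p+1$, Young's inequality and (A) give $\|v\|_{\tilde r}\le C\|v\|_r^p$, where $\frac1{\tilde r}=\max\{\frac pr-\tau,0\}$. Each such step either reaches $L^\infty$ or lowers $\frac1r$ by at least $\tau-\frac{p-1}{p+1}$. Finitely many steps therefore bound $\|v\|_\infty$. Then \eqref{conv} gives
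$$|v(x+h)-v(x)|\le C\|G(\cdot+h)-G\|_1,$$
which is the common modulus of continuity. Finally, $\bar V\|v\|_2^2\le\|v\|_{p+1}^{p+1}\le\|v\|_\infty^{p-1}\|v\|_2^2$ by \eqref{resc}.
\end{proof}

Since $\nu_\e$ has a positive limit, Theorem~\ref{T2} is unaffected if one normalizes by $\|v\|_{p+1}=1$ instead.

\section{End of the proof of Theorem~\ref{T2}}\label{S4}

Being uniformly continuous and in $L^2$, the function $u_\e$ vanishes at infinity and attains its maximum. Let $x_\e$ be any maximum point, and put
$$v_\e:=u_\e(x_\e+\e\,\cdot),\qquad W_\e:=V(x_\e+\e\,\cdot).$$
Each conclusion of the theorem, if false, would fail along some sequence $\e\to0$ and along all its subsequences. So we may pass to subsequences freely.

By Lemma~\ref{L4}, we may assume that $v_\e\to U$ weakly in $H^s$ and locally uniformly, and that $V(x_\e)\to\mu\ge\bar V$. Since $V$ is Lipschitz, $W_\e\to\mu$ locally uniformly. Hence $\Ds U+\mu U=U^p$. Also $U(0)=\max U>0$, by the last claim of Lemma~\ref{L4}. Testing the equation for $U$ with $U$ and using Fatou's lemma, we get
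$$\nu(\bar V)\le Q_{\bar V}(U)\le Q_\mu(U)=\|U\|_{p+1}^{p-1}\le\lim\|v_\e\|_{p+1}^{p-1}=\nu(\bar V).$$
So equality holds throughout. First, this gives $\mu=\bar V$, and then the hypotheses on $V$ force $x_\e\to x_0$. Second, the $L^{p+1}$ norms converge, so $v_\e\to U$ in $L^{p+1}$. In view of the common modulus of continuity,
\begin{equation}\label{unif}
v_\e\to U\quad\text{uniformly in }\R^N .
\end{equation}
Since $U$ vanishes at infinity, \eqref{conc} follows.

It remains to show that $0$ is the only maximum point of $v_\e$. By (B), $U$ is radial and strictly decreasing about its maximum point $0$. By \eqref{unif}, all maximum points of $v_\e$ tend to $0$, and $v_\e\ge c>0$ in $B_1$ for small $\e$.

Write the equation as $\Ds v_\e=g_\e:=v_\e^p-W_\e v_\e$. For $\beta<2$ and $\rho\le1$, a bound for $v_\e$ in $C^\beta(B_\rho)$ gives the same kind of bound for $g_\e$, by \eqref{V} and because $v_\e\ge c$. Start from some $\beta\in(0,2s)$ such that $\beta+2sk$ is not an integer for any integer $k\ge0$. Finitely many uses of (C) bound $v_\e$ in $C^{2+\gamma}(B_\rho)$ for some $\gamma,\rho>0$. Hence $v_\e\to U$ in $C^2$ near $0$. By Lemma~\ref{L3}, for small $\e$ the function $v_\e$ is strictly concave in a fixed ball centered at $0$. This ball eventually contains all its maximum points, so there is only one. \qed

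\section{Radial minimizers and proof of Theorem~\ref{T3}}\label{S5}

Let $\lambda:=V(0)$. We quote two more results.

\begin{itemize}
\item[(D)] The infimum $\nu(\lambda)$ is attained. The nonnegative minimizers with $\|v\|_{p+1}^{p-1}=\nu(\lambda)$ are the translates of a single radial, strictly decreasing function $U$. The kernel of $\Ds+\lambda-pU^{p-1}$ in $L^2$ is spanned by $\partial_1U,\dots,\partial_NU$. See \cite[Proposition 3.1 and Theorems 3 and 4]{FLS}, which apply because minimizers have Morse index one.

\item[(E)] For $N\ge2$, the radial functions of $H^s$ embed compactly in $L^{p+1}$. See \cite{L}.
\end{itemize}

Put $W_\e:=V(\e\,\cdot)$ and $(v,\varphi)_\e:=\la v,\varphi\ra_s+\int W_\e v\varphi$. Let $X_\e$ be the space of radial $v\in H^s$ with $\|v\|_{X_\e}^2:=(v,v)_\e<\infty$. After rescaling and normalizing, a radial minimizer $v_\e\ge0$ satisfies
\begin{equation}\label{rad}
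(v_\e,\varphi)_\e=\int v_\e^p\varphi\quad\text{for all }\varphi\in X_\e,\qquad
\|v_\e\|_{p+1}^{p-1}=Q_{W_\e}(v_\e)\ge\nu(\bar V).
\end{equation}

We claim that $v_\e\to U$ in $L^{p+1}$. Comparison with radial functions in $C_c^\infty$ that approximate $U$ gives $\limsup Q_{W_\e}(v_\e)\le\nu(\lambda)$. So $v_\e$ is bounded in $H^s$. By (E) and \eqref{rad}, any sequence has a subsequence converging in $L^{p+1}$, almost everywhere and weakly in $H^s$ to a radial function $v\ne0$. By lower semicontinuity and Fatou's lemma,
$$\nu(\lambda)\le Q_\lambda(v)\le\lim Q_{W_\e}(v_\e)=\|v\|_{p+1}^{p-1}\le\nu(\lambda).$$
Since $v$ is radial, (D) gives $v=U$, and the claim follows.

Suppose now that there are two normalized minimizers $v_\e\ne\tilde v_\e$ along a sequence $\e\to0$. Set
$$w_\e:=\frac{v_\e-\tilde v_\e}{\|v_\e-\tilde v_\e\|_{X_\e}},\qquad
c_\e:=p\int_0^1\big(tv_\e+(1-t)\tilde v_\e\big)^{p-1}\,dt .$$
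By the claim, $c_\e\to pU^{p-1}$ in $L^{(p+1)/(p-1)}$. By \eqref{rad},
$$(w_\e,\varphi)_\e=\int c_\e w_\e\varphi\qquad\text{for all }\varphi\in X_\e .$$
Along a subsequence, $w_\e$ converges to a radial function $w$, weakly in $H^s$ and, by (E), strongly in $L^{p+1}$. The choice $\varphi=w_\e$ gives $1=p\int U^{p-1}w^2$ in the limit, so $w\ne0$. Radial functions $\varphi\in C_c^\infty$ give
$$\la w,\varphi\ra_s+\lambda\int w\varphi=p\int U^{p-1}w\varphi ,$$
and averaging over rotations extends this to all $\varphi\in C_c^\infty$. By (D), $w$ is a combination of the $\partial_iU$, hence odd. As $w$ is also radial, $w=0$. This contradiction proves the theorem. \qed

\end{document}
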